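\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\End}{End}
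\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Simple $n$-Lie algebras]{Simple $n$-Lie algebras and subalgebras of finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simple $n$-Lie algebras and superalgebras, $n\geq 3$, of arbitrary dimension over an algebraically closed field of characteristic $0$ are studied. Those with a proper subalgebra of finite codimension are shown to be purely even, and to be either the vector product algebra or dense in one of the three infinite dimensional linearly compact simple $n$-Lie algebras. For one of these three types all the simple dense subalgebras are determined. Some of them lie outside the list of examples given by Cantarini and Kac, and this answers their question on the existence of further simple $n$-Lie algebras.
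\end{abstract}

\maketitle

\section{Introduction}

The $n$-Lie algebras of Filippov \cite{Fil85} are the algebraic systems behind Nambu mechanics (see \cite{AI10} for a survey). Over an algebraically closed field of characteristic $0$ and for $n\geq3$, simple ones are scarce. Ling \cite{Ling93} proved that the vector product algebra $O^n$, of dimension $n+1$, is the only one of finite dimension.

Cantarini and Kac \cite{CK10} extended this to linearly compact $n$-Lie superalgebras. Just three more algebras appear, denoted by $S^n$, $W^n$ and $SW^n$, and none of them has an odd part. The first two go back to \cite{Fil85} and \cite{Dzh02}. In \cite[Appendix A]{CK10} the known infinite dimensional simple $n$-Lie algebras are listed: they are obtained by replacing the power series in these three examples by any commutative algebra which is simple under a suitable family of derivations. It is left there as an open problem whether any other simple $n$-Lie algebras or superalgebras exist and, in particular, whether there is one with a nonzero odd part.

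\smallskip

Elduque and Okubo \cite{EO11} studied the Lie algebras and superalgebras on which $\frsl_2$, or a dicyclic subgroup of $SL_2$, acts with small irreducible constituents. These are coordinatized by $J$-ternary algebras and Freudenthal-Kantor triple systems, and the $3$-Lie algebras turn out to be the most degenerate of the coordinate systems that occur for superalgebras. Two ideas used here have analogues in that work. The first is to study the coordinate system through the Lie algebra $\frd$ of the $\frsl_2$-invariants, under which all the structure maps are equivariant. The second is to exploit the identities that collapse a product of two multiplication operators into a single one, as in \cite[Proposition 3.5 and Lemma 7.3]{EO11}. Both make sense for any $n$.

The purpose of this paper is to study the problem of Cantarini and Kac, with no topology given in advance.

It will be proved that, for any $n\geq 3$, there do exist simple $n$-Lie algebras outside their list (Corollary \ref{co:new}). On the other hand, any infinite dimensional simple $n$-Lie superalgebra with a proper subalgebra of finite codimension will be shown to be a dense subalgebra of $S^n$, $W^n$ or $SW^n$ (Theorem \ref{th:main}). In particular its odd part is zero. Thus the existence question is settled. The classification, and the question on the odd part, are settled only in the presence of a subalgebra of finite codimension, and Remark \ref{re:open} describes what is left.

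For Lie algebras, a subalgebra of finite codimension gives a filtration and a completion at once. This is the starting point of the work of Guillemin \cite{Gui68}, and of the study by Razmyslov \cite{Raz94} of the simple Lie algebras with such a subalgebra. For $n\geq3$ this step is not available, because the stabilizer in $\frd$ of the subalgebra may have infinite codimension. Getting around this is the main point of the proof.

\smallskip

Section \ref{se:nLie} reviews $n$-Lie algebras and their link with $J$-ternary algebras. In Section \ref{se:level} a subalgebra of finite codimension is shown to produce a linear form whose composition with the bracket has finite rank. This form is used in Section \ref{se:completion} to construct a simple completion. Section \ref{se:integral} characterizes, in terms of the inner derivations, the simple $n$-Lie algebras that acquire a subalgebra of finite codimension after a scalar extension. Lastly, the simple dense subalgebras of $SW^n$ are determined in Section \ref{se:projective}, where the new examples appear.

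\smallskip

In what follows $\bF$ is a field of characteristic $0$ and $n\geq3$. Subspaces of a superspace are graded, and elements, linear forms and operators are homogeneous. A subspace of finite codimension will be called \emph{cofinite}.

\medskip

\section{$n$-Lie algebras and $J$-ternary algebras}\label{se:nLie}

This section fixes the notation and states the known results that will be needed.

\begin{definition} (see \cite{Fil85,CK10})
An \emph{$n$-Lie superalgebra} is a superspace $M$ with an $n$-linear super-anticommutative bracket, even or odd, such that all the operators
\[
L(x_1,\dots,x_{n-1}):y\mapsto[x_1,\dots,x_{n-1},y]
\]
are superderivations of the bracket. If $M$ is purely even, it is an \emph{$n$-Lie algebra}.
\end{definition}

The span $\frd$ of these operators is the Lie superalgebra of \emph{inner derivations}. For any $e\in\frd$,
\begin{equation}\label{eq:inv}
[e,L(x_1,\dots,x_{n-1})]=\sum_{i=1}^{n-1}\pm L(x_1,\dots,ex_i,\dots,x_{n-1}),
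\end{equation}
where all the signs are positive if $e$ is even. The ideals of $M$ are its $\frd$-submodules, and $M$ is \emph{simple} if its bracket is nonzero and its only ideals are $0$ and $M$. In this case $M=[M,\dots,M]$.

In an $n$-Lie algebra, apply the derivation $v\mapsto[v,y_2,\dots,y_{n-1},z]$ to a bracket $[x_1,\dots,x_n]$. Writing $y=(y_2,\dots,y_{n-1})$, the result reads
\begin{equation}\label{eq:collapse}
L\bigl([x_1,\dots,x_n],y\bigr)=\sum_{i=1}^n(-1)^{n-i}L(x_1,\dots,\widehat{x_i},\dots,x_n)\,L(x_i,y).
\end{equation}

\smallskip

Let $V$ be a two-dimensional space with a nonzero skew symmetric form $(.\vert.)$. Consider a Lie superalgebra
\begin{equation}\label{eq:super}
\frg=\frg_{\bar0}\oplus(V\otimes T),
\end{equation}
with odd part $V\otimes T$, on which $\frsl(V)$ acts by derivations, trivially on $\frg_{\bar 0}$ and naturally on $V\otimes T$. Invariance forces $[u\otimes x,v\otimes y]=(u\vert v)d_{x,y}$ for a skew symmetric $\frg_{\bar0}$-invariant map $d_{.,.}$. The Jacobi identity for odd elements becomes $d_{x,y}(z)=d_{y,z}(x)$. Hence $[x,y,z]=d_{x,y}(z)$ makes $T$ a $3$-Lie algebra. Conversely, any $3$-Lie algebra gives such a superalgebra, with $\frg_{\bar0}=\frd$. This is the case $J=\bF1$, $\langle.\vert.\rangle=0$ of \cite[Theorem 4.1 and Corollary 4.6]{EO11}. In the language used there, the $3$-Lie algebras are the special $(-1,-1)$ Freudenthal-Kantor triple systems whose operators $K(x,y)$ vanish.

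\smallskip

Now let $A$ be a commutative associative algebra, and let $\frh$ be a Lie algebra of derivations of $A$ such that $A$ has no nontrivial $\frh$-stable ideals. The examples in \cite[Appendix A]{CK10} are the following:
\begin{itemize}
\item $S(A,\frh)$, for $\frh$ with basis $D_1,\dots,D_n$, is $A$ with the bracket $\det(D_if_j)$.
\item $W(A,\frh)$, for $\frh$ with basis $D_1,\dots,D_{n-1}$, is $A$ with the bracket given by the determinant with columns $(f_j,D_1f_j,\dots,D_{n-1}f_j)$.
\item $SW(A,\partial)$, for $\frh=\bF\partial$, is $A^{n-1}$ with the bracket
\begin{equation}\label{eq:SW}
[s_1,\dots,s_n]_\partial=\sum_{i=1}^n(-1)^{n+i}\det(s_1,\dots,\widehat{s_i},\dots,s_n)\,\partial(s_i).
\end{equation}
\end{itemize}
These algebras, their derived algebras, and the quotients of all of them by their centers will be called \emph{standard}.

Taking power series and partial derivatives, we get the linearly compact algebras
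\[
S^n=\bF[[x_1,\dots,x_n]]/\bF,\quad W^n=\bF[[x_1,\dots,x_{n-1}]],\quad SW^n=\bF[[t]]^{n-1}.
\]

\begin{theorem}[{\cite[Theorem 0.1]{CK10}}]\label{th:CK}
Let $\bF$ be algebraically closed. Any linearly compact $n$-Lie superalgebra with nonzero bracket and no nontrivial closed ideals is isomorphic to $O^n$, $S^n$, $W^n$ or $SW^n$. \qed
\end{theorem}

\begin{theorem}[{\cite{Pos60}}]\label{th:Posner}
Let $A$ be a commutative associative $\bF$-algebra with $A^2\neq0$ and with no nontrivial ideals stable under a given set of derivations. Then $A$ is unital and has no zero divisors. \qed
\end{theorem}

\medskip

\section{Cofinite subspaces and linear forms}\label{se:level}

In this section $M$ is any $n$-Lie superalgebra. The inner derivations act on $M^*$ on the right, by $\xi d=\xi\circ d$.

\begin{definition}
Let $1\leq k\leq n$ and let $N$ be a cofinite subspace. A form $\xi\in M^*$ \emph{has level $k$ relative to $N$} if it annihilates every bracket with at least $k$ entries in $N$. It \emph{has level $k$} if this holds for some cofinite $N$.
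\end{definition}

A form annihilating a cofinite subalgebra has level $n$, and our goal is to get down to level $1$.

Denote by $\frd_k(N)$ the span of the operators $L(x_1,\dots,x_{k-1},u_1,\dots,u_{n-k})$ with $x_i\in N$ and $u_j\in M$. Three observations will be used repeatedly:
\begin{itemize}
\item If $\xi$ has level $k$ relative to $N$, then $\xi\frd_k(N)$ annihilates $N$, so it is finite dimensional.
\item For $k\geq2$, $\xi$ has level $k-1$ relative to $N$ if and only if $\xi\frd_k(N)=0$.
\item If $\xi$ has level $k$ relative to $N$ and $d\in\frd$, then $\xi d$ has level $k$ relative to $N\cap d^{-1}(N)$, by the Leibniz rule.
\end{itemize}

The next lemma says that the elements of $\frd_k(N)$ behave, as far as $\xi$ can tell, like elements of the centroid.

\begin{lemma}\label{le:centroid}
Let $\xi$ have level $k\geq2$ relative to $N$, and let $d\in\frd_k(N)$. Then there is a cofinite subspace $N'$ such that
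\begin{equation}\label{eq:centroid}
\xi\bigl(d[z,w_2,\dots,w_n]\bigr)=\pm\,\xi\bigl([dz,w_2,\dots,w_n]\bigr)
\end{equation}
for any $z\in N'$ and $w_2,\dots,w_n\in M$. The sign depends only on the parity of $d$, and it is positive if $d$ is even.
\end{lemma}

\begin{proof}
By linearity we may take $d=L(x_1,\dots,x_{k-1},u_1,\dots,u_{n-k})$ with $x_i\in N$. For $1\leq i\leq k-1$ and $z\in N$, consider the multilinear form
\[
(v_1,\dots,v_{n-k+1})\mapsto\xi\bigl([x_1,\dots,\widehat{x_i},\dots,x_{k-1},z,v_1,\dots,v_{n-k+1}]\bigr).
\]
It vanishes as soon as one $v_j$ lies in $N$, so it belongs to a fixed finite dimensional space. It depends linearly on $z$. Therefore the elements $z\in N$ for which these $k-1$ forms are zero constitute a cofinite subspace $N'$.

For any $e\in\frd$, equation \eqref{eq:inv} writes $[e,d]z$ as a signed sum of brackets, each of which contains $z$ and at least $k-2$ of the $x_i$. Hence $\xi([e,d]z)=0$ for any $z\in N'$.

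Finally, expand $d[z,w_2,\dots,w_n]$ by the Leibniz rule. The first term gives the right hand side of \eqref{eq:centroid}. The remaining terms add up to $\pm[d,e]z$, with $e=L(w_2,\dots,w_n)$, and this is annihilated by $\xi$.
\end{proof}

\begin{proposition}\label{pr:descent}
Let $2\leq k\leq n$. If there is a nonzero form of level $k$, then there is a nonzero form of level $k-1$.
\end{proposition}

\begin{proof}
Let $\xi\neq0$ have level $k$ relative to $N$.

If $k=2$, each $z\in N$ gives a multilinear form $\xi([z,.,\dots,.])$ on the finite dimensional space $M/N$. The $z$ for which it is zero form a cofinite subspace, so $\xi$ has level $1$. From now on assume $k\geq3$.

\smallskip

The space $\xi\frd_k(N)$ is finite dimensional and decreases with $N$. Shrink $N$ so that
\[
\Pi=\xi\frd_k(N)
\]
is as small as possible. If $\Pi=0$ we are done, so suppose $\Pi\neq0$. The elements of $\Pi$ have level $k$. Take one of them, $\eta=\xi d$ with $d\in\frd_k(N)$, and let $N'$ be as in Lemma \ref{le:centroid}. For $z_1\in N'\cap d^{-1}(N)$, $z_2,\dots,z_{k-1}\in N$ and $u\in M^{n-k}$,
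\[
\eta L(z_1,\dots,z_{k-1},u)=\pm\,\xi L(dz_1,z_2,\dots,z_{k-1},u)\in\Pi .
\]
Apply this to a basis of $\Pi$. We obtain a cofinite subspace $P$ such that all the elements of $\Pi$ have level $k$ relative to $P$, and $\Pi\frd_k(P)\subseteq\Pi$. Let $\cJ$ be the image of $\frd_k(P)$ in $\End(\Pi)$. After shrinking $P$, we may assume that $\cJ$ does not change if $P$ is replaced by a smaller cofinite subspace.

\smallskip

Let us check that $\cJ$ is closed under composition. Given $d\in\frd_k(P)$, Lemma \ref{le:centroid}, applied to a basis of $\Pi$, provides a cofinite subspace $P_d\subseteq P\cap d^{-1}(P)$ such that
\begin{equation}\label{eq:Pd}
\eta\bigl(d[z,w_2,\dots,w_n]\bigr)=\pm\,\eta\bigl([dz,w_2,\dots,w_n]\bigr)
\end{equation}
for any $\eta\in\Pi$, $z\in P_d$ and $w_j\in M$. Thus, for $z_1,\dots,z_{k-1}\in P_d$, the operators
\[
d\,L(z_1,\dots,z_{k-1},u)\quad\text{and}\quad\pm L(dz_1,z_2,\dots,z_{k-1},u)
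\]
act in the same way on $\Pi$. The second one lies in $\frd_k(P)$, and $\frd_k(P_d)$ maps onto $\cJ$. Hence $\cJ$ is a finite dimensional associative superalgebra.

If $\cJ$ is nilpotent, some nonzero $\eta\in\Pi$ satisfies $\eta\cJ=0$, and then $\eta$ has level $k-1$.

\smallskip

Otherwise $\cJ$ contains a nonzero even idempotent $\varepsilon$, induced by an even element $d\in\frd_k(P)$. Choose $0\neq\eta\in\Pi$ with $\eta d=\eta$. Fix $z_1,\dots,z_{k-1}\in P_d$, write $l=n-k+1$, and consider the form
\[
\varphi(w_1,\dots,w_l)=\eta\bigl([z_1,\dots,z_{k-1},w_1,\dots,w_l]\bigr).
\]
As a function of any one of its arguments, $\varphi$ lies in $\eta\frd_k(P)\subseteq\Pi$. So $\varphi\in\Pi^{\otimes l}$. Since $\eta=\eta d$, the Leibniz rule gives
\[
\begin{split}
\varphi(w_1,\dots,w_l)&=\sum_{i=1}^{k-1}\eta\bigl([z_1,\dots,dz_i,\dots,z_{k-1},w_1,\dots,w_l]\bigr)\\
&\qquad+\sum_{j=1}^l\varphi(w_1,\dots,dw_j,\dots,w_l).
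\end{split}
\]
By \eqref{eq:Pd} and anticommutativity, each term of the first sum equals $\varphi(w_1,\dots,w_l)$. Therefore
\[
(k-2)\varphi+\varphi(\varepsilon_1+\dots+\varepsilon_l)=0,
\]
where $\varepsilon_j$ is $\varepsilon$ acting on the $j$th factor of $\Pi^{\otimes l}$. The $\varepsilon_j$ are commuting idempotents, so the eigenvalues of their sum are nonnegative integers. As $k\geq3$, this forces $\varphi=0$. That is, $\eta$ has level $k-1$ relative to $P_d$.
\end{proof}

If $[N,\dots,N]\neq M$ for a cofinite subspace $N$, then any nonzero form annihilating $[N,\dots,N]$ has level $n$. Repeated use of Proposition \ref{pr:descent} now gives:

\begin{theorem}\label{th:level1}
Let $M$ be an $n$-Lie superalgebra such that $[N,\dots,N]\neq M$ for some cofinite subspace $N$. Then there are a nonzero form $\xi\in M^*$ and a cofinite subspace $N_0$ with $\xi\bigl([N_0,M,\dots,M]\bigr)=0$. \qed
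\end{theorem}

\begin{remark}
The form we started with need not have level $1$. Let $\frg$ be a Lie algebra and let $M=\frg\oplus\bF u$ be the $3$-Lie algebra with $[u,x,y]=[x,y]$ and $[\frg,\frg,\frg]=0$. For any $\xi\in M^*$, the space $\frg\cap\ker\xi$ is a cofinite subalgebra. However, $\xi$ has level $1$ only if the form $\xi([x,y])$ on $\frg$ has finite rank.
\end{remark}

\medskip

\section{Completions and superalgebras}\label{se:completion}

Let $M$ be an infinite dimensional simple $n$-Lie superalgebra, and assume that $\xi$ and $N_0$ are as in Theorem \ref{th:level1}. The filtration will be constructed from a maximal subalgebra of $\frd$, following the pattern of \cite{Gui68} for Lie algebras.

The set $\{d\in\frd:\xi d=0\}$ is a subalgebra of $\frd$. It is proper, because $M=[M,\dots,M]$. It is cofinite, because it contains $L(N_0,M,\dots,M)$. Choose a maximal proper subalgebra $\frd^0$ of $\frd$ containing it, and define
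\[
\begin{split}
M^0&=\{x\in M:L(x,M,\dots,M)\subseteq\frd^0\},\\
M^{j+1}&=\{x\in M^j:\frd x\subseteq M^j\}.
\end{split}
\]
Then $N_0\subseteq M^0\neq M$, and $M^0$ is $\frd^0$-stable by \eqref{eq:inv}.

If $M^j$ is $\frd^0$-stable, so is $M^{j+1}$: for $e\in\frd^0$, $d\in\frd$ and $x\in M^{j+1}$ we have $dex=\pm edx+[d,e]x\in M^j$. Moreover, the condition that defines $M^{j+1}$ inside $M^j$ needs only be checked on a finite dimensional complement of $\frd^0$. By induction, all the $M^j$ are cofinite and $\frd^0$-stable. Their intersection is a proper ideal, so it is zero.

Since $[M^{j+1},M,\dots,M]\subseteq M^j$, the bracket extends continuously to
\[
\widehat M=\varprojlim M/M^j .
\]
Thus $\widehat M$ is a linearly compact $n$-Lie superalgebra in which $M$ is dense. Let $\widehat M^j$ be the closure of $M^j$, so that $\widehat M=M+\widehat M^j$ and $M\cap\widehat M^j=M^j$.

\begin{lemma}\label{le:simple}
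The only closed ideals of $\widehat M$ are $0$ and $\widehat M$.
\end{lemma}

\begin{proof}
Let $I$ be a nonzero closed ideal.

Suppose that $I\subseteq\widehat M^j$. Write any $x\in I$ as $x_0+x_1$, with $x_0\in M$ and $x_1\in\widehat M^{j+1}$. Then $x_0\in M^j$ and $\frd x_0\subseteq M\cap\widehat M^j=M^j$, so $x_0\in M^{j+1}$. Hence $I\subseteq\widehat M^{j+1}$. As $I\neq 0$, it follows that $I$ is not contained in $\widehat M^0$.

Put $I_j=M\cap(I+\widehat M^j)$. Then $I_0\neq M^0$, and for any $j\geq0$,
\begin{equation}\label{eq:Ij}
I_0=I_j+M^0,\qquad\frd^0I_j\subseteq I_j,\qquad[I_{j+1},M,\dots,M]\subseteq I_j .
\end{equation}
The first equality shows that the subspace
\[
\frh=\frd^0+L(I_j,M,\dots,M)
\]
does not depend on $j$, and $\frh\neq\frd^0$ because $I_0\neq M^0$. By \eqref{eq:inv} and \eqref{eq:Ij},
\[
[\frd,L(I_1,M,\dots,M)]\subseteq L(I_0,M,\dots,M)\subseteq\frh,
\]
so $\frh$ is a subalgebra. The maximality of $\frd^0$ gives $\frh=\frd$. Consequently,
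\[
\frd I_j\subseteq\frd^0I_j+[I_{j+1},M,\dots,M]\subseteq I_j .
\]
So $I_j$ is a cofinite ideal of the infinite dimensional simple superalgebra $M$, and hence $I_j=M$ for any $j$. This means that $I$ is dense, and $I=\widehat M$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{th:main}
Let $M$ be a simple $n$-Lie superalgebra over an algebraically closed field of characteristic $0$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ has a proper subalgebra of finite codimension.
\item $[N,\dots,N]\neq M$ for some cofinite subspace $N$.
\item $M$ is isomorphic to $O^n$ or to a dense subalgebra of $S^n$, $W^n$ or $SW^n$.
\end{enumerate}
If they hold, the odd part of $M$ is zero.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). If $M$ is finite dimensional, Theorem \ref{th:CK} applies to $M$ itself. Otherwise it applies to $\widehat M$, by Theorem \ref{th:level1} and Lemma \ref{le:simple}. This gives (iii) and the last assertion.

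For the remaining implication, let $\frm$ be the maximal ideal of the power series ring. Then $\frm^2$, $\frm$ and $\frm^{\oplus(n-1)}$ are proper open subalgebras of $S^n$, $W^n$ and $SW^n$ respectively. Each of them meets a dense subalgebra in a proper cofinite subalgebra. In $O^n$ the zero subalgebra will do.
\end{proof}

\begin{corollary}
Let $\bF$ be algebraically closed, and let $\frg$ be a simple Lie superalgebra as in \eqref{eq:super}, with $T\neq0$. If $\frg$ has a proper subalgebra of finite codimension, then $\frg$ is coordinatized by $O^3$ or by a simple dense subalgebra of $S^3$, $W^3$ or $SW^3$.
\end{corollary}

\begin{proof}
By simplicity, $V\otimes T$ generates $\frg$, and $\frg_{\bar0}=d_{T,T}$ acts faithfully on $T$. An ideal $I$ of the $3$-Lie algebra $T$ gives the ideal $d_{I,T}\oplus(V\otimes I)$ of $\frg$, so $T$ is simple. If $\frh$ is a proper cofinite subalgebra of $\frg$, then $\{x\in T:V\otimes x\subseteq\frh\}$ is a proper cofinite subalgebra of $T$.
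\end{proof}

\medskip

\section{Inner derivations and decomposable forms}\label{se:integral}

Subalgebras of finite codimension may appear only after extending scalars. It will be shown here that the inner derivations detect when this happens.

Let $M$ be an $n$-Lie algebra. Put $R_0=\bF1$, and let $R_j\subseteq\End(M)$ be the span of the products of at most $j$ inner derivations. Because of \eqref{eq:inv}, the algebra $\gr R=\bigoplus_jR_j/R_{j-1}$ is commutative.

\begin{definition}
An element $d\in\frd$ is \emph{integral} if $d^j\in R_{j-1}$ for some $j\geq1$, that is, if its class in $R_1/R_0$ is nilpotent in $\gr R$.
\end{definition}

Suppose that some $d\in\frd$ is not integral. Then there are an extension field $\bK$ and a homomorphism $\gr R\to\bK$ which does not annihilate the class of $d$. It gives a nonzero linear form $\omega$ on $\frd\otimes\bK$, which is the algebra of inner derivations of $M_\bK=M\otimes\bK$. We write $\omega(x_1,\dots,x_{n-1})$ for its value on $L(x_1,\dots,x_{n-1})$.

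The left hand side of \eqref{eq:collapse} lies in $R_1$, so in degree $2$ that identity becomes
\[
\sum_{i=1}^n(-1)^{n-i}\omega(x_1,\dots,\widehat{x_i},\dots,x_n)\,\omega(x_i,y)=0 .
\]
These are the Pl\"ucker relations. (The same relations underlie the decomposability of Nambu tensors \cite{Gau96}.) Let
\[
N=\{z\in M_\bK:\omega(z,M_\bK,\dots,M_\bK)=0\},
\]
and fix $x_1,\dots,x_{n-1}$ with $\omega(x_1,\dots,x_{n-1})=1$. The relations show that any $x_n$ is a linear combination of $x_1,\dots,x_{n-1}$ modulo $N$. Hence $N$ has codimension $n-1$.

Now take $z_1,\dots,z_n\in N$ and $y\in M_\bK^{n-2}$, and expand the commutator
\[
c=[L(z_1,\dots,z_{n-1}),L(z_n,y)]
\]
by \eqref{eq:inv} in the two possible ways. If the second operator acts on the entries of the first one, every term keeps $n-2\geq1$ entries in $N$, so $\omega(c)=0$. If the first operator acts on the entries of the second one, every term but $L([z_1,\dots,z_n],y)$ keeps the entry $z_n$. Therefore $[z_1,\dots,z_n]\in N$, and we have proved:

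\begin{proposition}\label{pr:point}
If an $n$-Lie algebra $M$ has an inner derivation which is not integral, then $M_\bK$ has a subalgebra of codimension $n-1$ for some extension field $\bK$. \qed
\end{proposition}

A simple $n$-Lie algebra $M$ is \emph{central} if $\End_\frd(M)=\bF$. Any simple $n$-Lie algebra is central over its centroid, and a central one stays simple under scalar extensions, by the density theorem.

\begin{theorem}\label{th:integral}
For an infinite dimensional central simple $n$-Lie algebra $M$, the following conditions are equivalent:
\begin{enumerate}
\item Some inner derivation of $M$ is not integral.
\item $M_\bK$ has a proper subalgebra of finite codimension, for some extension field $\bK$.
\item $M_\bK$ is isomorphic to a dense subalgebra of $S^n$, $W^n$ or $SW^n$, taken over some algebraically closed extension field $\bK$.
\end{enumerate}
\end{theorem}

\begin{proof}
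Proposition \ref{pr:point} shows that (i) implies (ii). Theorem \ref{th:main}, applied over an algebraic closure of $\bK$, shows that (ii) implies (iii).

Assume (iii). The inner derivations of the three algebras are differential operators of order at most $1$, whose symbols are vector fields, not all zero. By density, some $d=L(x_1,\dots,x_{n-1})$ with $x_i\in M$ has nonzero symbol. If $d^j\in R_{j-1}$, then by continuity an operator of order exactly $j$ acts trivially on $S^n$, $W^n$ or $SW^n$. This is absurd for $W^n$ and $SW^n$. For $S^n$ the operator would map all power series to constants, and composing it with $\partial/\partial x_1$ gives the same contradiction.
\end{proof}

\begin{remark}\label{re:open}
After Theorem \ref{th:integral}, the only infinite dimensional central simple $n$-Lie algebras left unaccounted for are those in which every inner derivation is integral. Whether any exists is not decided here. Nor is it decided whether there is a simple $n$-Lie superalgebra with nonzero odd part in which $[N,\dots,N]=M$ for every cofinite subspace $N$.
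\end{remark}

\medskip

\section{Projective modules and simple $n$-Lie algebras}\label{se:projective}

Write $r=n-1$. In this section the free module in $SW(A,\partial)$ is replaced by a projective one. The construction is in the spirit of the simple Lie algebras of vector fields in \cite{Jor86}.

Let $\cK$ be an extension field of $\bF$ with a nonzero derivation $\partial$, and consider the $n$-Lie algebra $\cK^r$ with the bracket \eqref{eq:SW}. Cramer's rule gives $\sum_i(-1)^i\det(s_1,\dots,\widehat{s_i},\dots,s_n)s_i=0$. From this and \eqref{eq:SW}, for any $G\in GL_r(\cK)$ and $a\in\cK$ we get:
\begin{align}
[Gs_1,\dots,Gs_n]_\partial&=G\,[s_1,\dots,s_n]_{\det(G)\partial},\label{eq:frame}\\
[as_1,s_2,\dots,s_n]&=a[s_1,\dots,s_n]+(-1)^{n+1}\partial(a)\det(s_2,\dots,s_n)\,s_1,\label{eq:scalar}\\
L(s_1,\dots,s_r)&=\det(S)\,\partial-\partial(S)\adj(S),\label{eq:LS}
\end{align}
where $S$ is the matrix with columns $s_1,\dots,s_r$. Thus any inner derivation has the form $f\partial+B$, for a matrix $B$ of trace $-\partial(f)$. Besides, \eqref{eq:scalar} gives
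\begin{equation}\label{eq:rankone}
L(as,s,s_3,\dots,s_r)(y)=\pm\,\partial(a)\det(s,s_3,\dots,s_r,y)\,s,
\end{equation}
and this operator has square zero.

\begin{definition}
Let $A$ be a unital $\bF$-subalgebra of $\cK$ with field of fractions $\cK$. Let $E\subseteq\cK^r$ be a finitely generated projective $A$-module of rank $r$, and let $\fra\cong\bigwedge^rE$ be the span of the elements $\det(s_1,\dots,s_r)$, $s_i\in E$. The module $E$ is \emph{admissible} if the derivations in $\fra\partial$ preserve $A$ and leave no nontrivial ideal of $A$ stable.
\end{definition}

\begin{proposition}\label{pr:E}
Any admissible module $E$ is a simple subalgebra of $\cK^r$. The associative algebra generated by its inner derivations of square zero is $\End_A(E)$. In particular, the $n$-Lie algebra $E$ determines the algebra $A$ and the $A$-module $E$ up to isomorphism.
\end{proposition}

\begin{proof}
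Let $\frm$ be a maximal ideal of $A$. Choose a basis $e_1,\dots,e_r\in E$ of $E_\frm$, and let $g=\det(e_1,\dots,e_r)$. The derivation $g\partial$ preserves $A_\frm$, so $E_\frm$ is a subalgebra by \eqref{eq:frame}. Hence $E=\bigcap_\frm E_\frm$ is a subalgebra too.

Let $f\partial+B$ be an inner derivation of $E$ of square zero, and take $a\in A$ with $\partial(a)\neq0$ and $0\neq s\in E$. Then $a^{2-m}(f\partial+B)^2(a^ms)$ is a polynomial in $m$ in which $m^2$ has coefficient $f^2\partial(a)^2s$. So $f=0$, and the derivation is $A$-linear.

Conversely, consider the span of the operators \eqref{eq:rankone}, with $a\in A$ and $s,s_i\in E$. Changing $s$ to $bs$ multiplies the operator by $b^2$, and $A$ is spanned by squares, so this span is an $A$-module. The span of $\fra\partial(A)$ is a nonzero $\fra\partial$-stable ideal, so it equals $A$. Hence, for each $\frm$, there is an $a\in A$ such that $g\partial(a)$ is a unit of $A_\frm$. For $k\neq l$, take $s=e_k$, and take as $s_3,\dots,s_r$ the $e_j$ with $j\neq k,l$. Then \eqref{eq:rankone} is a unit multiple of the matrix unit $e_{kl}$. As $r\geq2$, these generate $\End_{A_\frm}(E_\frm)$. This holds for any $\frm$, so the second assertion follows. The last one follows from it, because $A$ is the center of $\End_A(E)$.

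Any ideal of $E$ is now an $\End_A(E)$-submodule, so it equals $\frc E$ for an ideal $\frc$ of $A$. For $d=L(s_1,\dots,s_r)$, $c\in\frc$ and $s\in E$, equation \eqref{eq:LS} gives
\begin{equation}\label{eq:dcs}
d(cs)=\det(S)\partial(c)s+c\,ds.
\end{equation}
Thus $\frc$ is $\fra\partial$-stable, and $\frc$ is $0$ or $A$.
\end{proof}

There is a converse to Proposition \ref{pr:E}.

\begin{theorem}\label{th:SW}
Any simple dense subalgebra $M$ of $SW^n$ is isomorphic to an admissible module.
\end{theorem}

\begin{proof}
Write $\cO=\bF[[t]]$ and $\partial=d/dt$, so that $M\subseteq\cO^r$, and let
\[
A=\{a\in\bF((t)):aM\subseteq M\}.
\]
Let us first show that $A$ contains a nonconstant element. Give the operators $f\partial+B$ the topology of their coefficients. The closure of $\frd$ contains all the inner derivations of $SW^n$. So it contains $\partial$, by \eqref{eq:LS}, and $\frsl_r(\cO)$, by \eqref{eq:rankone}.

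The Lie algebra $\cO\partial$ satisfies the standard identity of degree five (see \cite{Raz94}). Hence, for any $d_1,\dots,d_5\in\frd$, the element
\begin{equation}\label{eq:standard}
\sum_{\pi\in S_4}\sgn(\pi)\,\ad d_{\pi(1)}\ad d_{\pi(2)}\ad d_{\pi(3)}\ad d_{\pi(4)}(d_5)
\end{equation}
lies in the ideal $\frs=\frd\cap\frsl_r(\cO)$. Let $\{e,h,f\}$ be an $\frsl_2$-triple in $\frsl_r(\bF)$, and evaluate \eqref{eq:standard} at $(\partial,te,f,h,h)$. Only the terms with $\partial$ to the left of $te$ survive, and they add up to
\[
\bigl(\ad e\,\ad[f,h]+\ad[f,h]\,\ad e\bigr)(h)=8h\neq0 .
\]
By continuity, $\frs\neq0$. The closure of $\frs$ is a nonzero $\partial$-stable ideal of $\frsl_r(\cO)$, so it is the whole $\frsl_r(\cO)$. Therefore the associative algebra generated by $\frs$ is dense in $\Mat_r(\cO)$, and it preserves $M$. The values on this algebra of a multilinear central polynomial for $r\times r$ matrices (see \cite{Raz94}) lie in $A$ and are dense in $\cO$. This proves our claim.

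\smallskip

Choose $r$ elements of $M$ which are linearly independent over $\bF((t))$. By \eqref{eq:frame}, after rescaling $\partial$ we may assume that they form the canonical basis. Let $\fra$ be the span of the determinants of $r$ elements of $M$. It is an $A$-module containing $1$. Equation \eqref{eq:scalar} shows that $\fra\partial(A)\subseteq A$. Hence the field of fractions $\cK$ of $A$ is $\partial$-stable and, as $\partial(A)\neq0$, it contains $\fra$. The coordinates of any element of $M$ lie in $\fra$, so $M\subseteq\cK^r$.

The span $\frb$ of $\fra\partial(A)$ is a nonzero $\fra\partial$-stable ideal of $A$. Let $\frc$ be any nonzero $\fra\partial$-stable ideal of $A$. By \eqref{eq:dcs}, $\frc M$ is an ideal of $M$, so $\frc M=M$. Then $\frc\fra=\fra$, and hence
\begin{equation}\label{eq:cb}
\frc\frb=\frb.
\end{equation}
If $\frc'$ is a nonzero $\fra\partial$-stable ideal of the ring $\frb$, then \eqref{eq:cb} with $\frc=\frb\frc'$ gives $\frb\subseteq\frc'$. By Theorem \ref{th:Posner}, $\frb$ is unital, so $\frb=A$. Now \eqref{eq:cb} shows that $A$ has no nontrivial $\fra\partial$-stable ideals.

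Finally, write $1=\sum_i\partial(a_i)\det(S_i)$, where $a_i\in A$ and the columns of each $S_i$ lie in $M$. For any $s\in M$,
\[
s=\sum_iS_i\bigl(\partial(a_i)\adj(S_i)s\bigr).
\]
The entries of $\partial(a_i)\adj(S_i)s$ depend $A$-linearly on $s$ and lie in $\fra\partial(A)\subseteq A$. So $M$ has a finite dual basis, and it is finitely generated and projective.
\end{proof}

It remains to compare these algebras with the standard ones.

\begin{lemma}\label{le:nosquare}
A standard algebra obtained from $S(A,\frh)$ or $W(A,\frh)$ has no nonzero inner derivation of square zero.
\end{lemma}

\begin{proof}
We may assume that the bracket is nonzero, so $A$ is a unital domain by Theorem \ref{th:Posner}. The algebra is $X$, or the quotient of $X$ by its center, where $X$ is $A$ or $[A,\dots,A]$. Any of its inner derivations is induced by an inner derivation $d$ of $A$ with entries in $X$. Expanding the determinant, $d=v+c$ for a derivation $v$ of the associative algebra $A$ and an element $c\in A$.

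If the induced map has square zero, then $d^2X$ is central in $X$, so $d^3X=0$. Since $dA\subseteq X$, we get $d^4=0$ on $A$. For $0\neq a\in A$, the expression $a^{4-m}d^4(a^m)$ is a polynomial in $m$ in which $m^4$ has coefficient $v(a)^4$. Hence $v=0$, and then $c=0$.
\end{proof}

Let $\bF$ be algebraically closed. Let $C$ be a smooth projective curve of genus $g\geq2$, let $p$ be a point of $C$ which is not a Weierstrass point, and let $A$ be the coordinate ring of $C\setminus\{p\}$. The $A$-module $\Der(A)$ is projective of rank $1$. It is not free, since otherwise $(2g-2)p$ would be a canonical divisor, and $p$ would be a Weierstrass point. No nontrivial ideal of $A$ is stable under $\Der(A)$, because a suitable derivation lowers the order of vanishing at any given point.

Fix a nonzero derivation $\partial$ of the function field, and write $\Der(A)=\fra\partial$. Then
\[
E(C,p)=\fra\oplus A^{n-2}
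\]
is an admissible module. It is not free, because its top exterior power is $\fra$.

By Proposition \ref{pr:E}, $E(C,p)$ is simple and has nonzero inner derivations of square zero. So by Lemma \ref{le:nosquare} it does not come from any $S(B,\frh)$ or $W(B,\frh)$. An algebra $SW(B,\partial')$ with nonzero bracket is a free admissible module, by Theorem \ref{th:Posner}. Therefore it is simple, and by Proposition \ref{pr:E} again it is not isomorphic to $E(C,p)$. The same proposition recovers $A$, and with it the pair $(C,p)$, from $E(C,p)$. This answers the existence question of Cantarini and Kac:

\begin{corollary}\label{co:new}
Over any algebraically closed field of characteristic $0$, and for any $n\geq3$, the algebras $E(C,p)$ are infinite dimensional simple $n$-Lie algebras which are not isomorphic to any standard one. Nonisomorphic pointed curves give nonisomorphic algebras. \qed
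\end{corollary}

\end{document}
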